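\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\acl}{acl}
\newcommand{\gen}[1]{\langle #1 \rangle}

\begin{document}

\title[Meager orbits and measurable functions]{Meager orbits and groups of measurable functions: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a Polish group $G$ act continuously on a Polish space $Y$. Kwiatkowska and Malicki proved that if no orbit in $Y$ is comeager, then all orbits of $L_0(G)$ in $L_0(Y)$ are meager. In particular, ample generics pass from $L_0(G)$ to $G$. We give a short proof, which has no case distinction and uses no measurable selection. It works with the square of an orbit instead of the orbit itself.

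We also shorten the proofs of their trichotomies for topological similarity classes in $\Aut(M)$ and $L_0(\Aut(M))$, and remove from the second one the assumption that there is a dense diagonal conjugacy class.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a Polish group. The measurable functions from $[0,1]$ to $G$, identified when they agree almost everywhere, form a Polish group $L_0(G)$ under pointwise multiplication and convergence in measure. The construction goes back to Hartman and Mycielski \cite{HM}.

One says that $G$ has \emph{ample generics} if, for each $n\geq 1$, its action on $G^n$ by simultaneous conjugation has a comeager orbit; see \cite{HHLS} and \cite{KR}. The orbits of this action are called \emph{$n$-diagonal conjugacy classes}. Ka\"ichouh and Le Ma\^itre \cite{KLM} obtained connected groups with ample generics by showing that the property passes from $G$ to $L_0(G)$. Kwiatkowska and Malicki established the converse. They deduced it from a theorem on arbitrary continuous actions \cite[Theorem 3.1]{KM}: when a Polish $G$-space $Y$ has no comeager orbit, all orbits of $L_0(G)$ in $L_0(Y)$ are meager.

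Their proof, the only earlier one that we know of, fixes $f\in L_0(Y)$ and distinguishes cases according to the category of the orbits $G.f(x)$. In the main case these orbits are covered by closed nowhere dense sets that depend on $x$ in a Borel way. This calls for the Effros Borel structure, a lemma on Borel families of closed sets, and a uniformization theorem.

In Section \ref{s:orbits}, we prove the same theorem without any of these steps (Theorem \ref{main}). The idea is that two functions in the same orbit form a single function with values in the orbit equivalence relation $E\subseteq Y\times Y$, and this set does not depend on $x$. What remains is to show that a generic function does not take almost all of its values in a fixed non-comeager set with the Baire property. This is a small variation on Lemmas 2--5 of \cite{KLM}, and we prove it in full. Passing between orbits and $E$ by the Kuratowski--Ulam theorem is a standard device. Our contribution is the observation that, used in both $Y$ and $L_0(Y)$, it removes the difficulty.

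In Section \ref{s:sim}, which is not needed for Theorem \ref{main}, we turn to the second group of results of \cite{KM}. Following Rosendal \cite{R}, call tuples $\bar f$ and $\bar g$ in a topological group \emph{topologically similar} if $f_i\mapsto g_i$ extends to an isomorphism of the topological groups $\gen{\bar f}$ and $\gen{\bar g}$ that they generate. Let $M$ be a countable structure in which finite sets have finite algebraic closures. By \cite[Theorem 4.4]{KM}, whose formulation is credited there to Rosendal, a tuple in $\Aut(M)$ generates a precompact group, generates a discrete group, or has a meager similarity class. Theorem 4.17 of \cite{KM} states the same for $n$-tuples in $L_0(\Aut(M))$, provided that $\Aut(M)$ has a dense $n$-diagonal conjugacy class.

We derive both trichotomies from one lemma, the second without the extra hypothesis (Theorems \ref{tri} and \ref{triL0}). Here we keep two combinatorial steps of \cite{KM}, which we reprove. The savings come from covering a similarity class by boundaries of closed sets, and from B.~H.~Neumann's covering lemma. Together they replace the category quantifiers, the uniformizations and the Borel--Cantelli argument of \cite[Lemma 4.13]{KM}.

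\section{Preliminaries}

\subsection{Baire category}

All Polish spaces are non-empty. For Theorem \ref{main} we need two classical facts. The first is that analytic sets have the Baire property \cite[Theorem 21.6]{K}. The second is the elementary direction of the Kuratowski--Ulam theorem \cite[Theorem 8.41]{K}:
\begin{itemize}
\item[(KU)] If $Z$ is Polish and $R\subseteq Z\times Z$ is meager (comeager), then the section $R_z=\{z'\colon (z,z')\in R\}$ is meager (comeager) for comeagerly many $z\in Z$.
\end{itemize}

\subsection{Spaces of measurable functions}

Let $\mu$ be the Lebesgue measure on $X=[0,1]$. For a Polish space $Z$, we write $L_0(Z)$ for the Polish space of measurable functions $X\to Z$ modulo null sets, with the topology of convergence in measure. This topology is the same for all compatible metrics on $Z$. For $A\subseteq Z$, put
\[ L_0(A)=\{f\in L_0(Z)\colon f(x)\in A \text{ for almost every } x\}. \]
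We identify the topological spaces $L_0(Z)^n$ and $L_0(Z^n)$. If $Y$ is a Polish $G$-space, that is, a Polish space with a continuous action of $G$, then $L_0(G)$ acts on $L_0(Y)$ by $(g.f)(x)=g(x).f(x)$.

The next lemma is \cite[Lemmas 2 and 4]{KLM}.

\begin{lemma}\label{basic}
Let $U$ be an open subset of a Polish space $Z$.
\begin{enumerate}
\item For every $c$, the set $\{f\in L_0(Z)\colon \mu(f^{-1}(U))>c\}$ is open.
\item If $U$ is dense in $Z$, then $L_0(U)$ is dense in $L_0(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $f_i\to f$ and $\mu(f_i^{-1}(U))\leq c$ for all $i$. Passing to a subsequence, assume that $f_i\to f$ almost everywhere. Then $1_U\circ f\leq\liminf_i 1_U\circ f_i$ almost everywhere, and Fatou's lemma gives $\mu(f^{-1}(U))\leq c$.

(2) Fix a sequence in $U$ that is dense in $Z$. Given $f$ and $\delta>0$, replace each value $f(x)$ by the first term of the sequence at distance less than $\delta$ from it.
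\end{proof}

\section{Comeager orbits and conjugacy classes}\label{s:orbits}

Our principal aim is a short proof of the following result.

\begin{theorem}[Kwiatkowska--Malicki]\label{main}
Suppose that a Polish group $G$ acts continuously on a Polish space $Y$ with no comeager orbit. Then all orbits of $L_0(G)$ in $L_0(Y)$ are meager.
\end{theorem}

Taking $Y=G^n$ with simultaneous conjugation, we get:

\begin{corollary}
Let $G$ be a Polish group. If some $n$-diagonal conjugacy class of $L_0(G)$ is non-meager, then some $n$-diagonal conjugacy class of $G$ is comeager. Thus $G$ has ample generics whenever $L_0(G)$ does.
\end{corollary}

The theorem rests on one claim, in which no group appears.

\begin{claim}\label{claim}
If a subset $A$ of a Polish space $Z$ has the Baire property and is not comeager, then $L_0(A)$ is meager in $L_0(Z)$.
\end{claim}

\subsection{Proof of Claim \ref{claim}}

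The set $A$ is meager in some non-empty open set $W$. So there are dense open sets $U_1\supseteq U_2\supseteq\cdots$ in $Z$ such that $W\cap\bigcap_k U_k$ is disjoint from $A$. By Lemma \ref{basic}(1), the sets
\[ O_0=\{f\colon \mu(f^{-1}(W))>0\},\qquad
   O_k=\{f\colon \mu(f^{-1}(U_k))>1-1/k\}\quad (k\geq 1) \]
are open in $L_0(Z)$. The set $O_0$ is dense, since any function can be given a value in $W$ on an arbitrarily short interval. The others are dense by Lemma \ref{basic}(2).

A function lying in all these sets has values in $\bigcap_k U_k$ almost everywhere, and in $W$ on a set of positive measure. Hence it is not in $L_0(A)$. \qed

\subsection{Proof of Theorem \ref{main}}

The orbit equivalence relation
\[ E=\{(y,g.y)\colon y\in Y,\ g\in G\}\subseteq Y\times Y \]
is a continuous image of $Y\times G$, so it has the Baire property. Its sections are the orbits, and none of them is comeager. By (KU), $E$ is not comeager. By Claim \ref{claim}, $L_0(E)$ is meager in $L_0(Y\times Y)=L_0(Y)\times L_0(Y)$.

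Let $C$ be an orbit of $L_0(G)$ in $L_0(Y)$. As the action is pointwise,
\[ C\times C\subseteq L_0(E), \]
so $C\times C$ is meager. If $C$ were non-meager, (KU) would give $f\in C$ such that $(C\times C)_f$ is meager. But this section is $C$. \qed

\begin{remark}
The group served only to show that $E$ has the Baire property. The proof therefore applies to every equivalence relation $E$ on $Y$ with the Baire property: if no class of $E$ is comeager, then all classes of the equivalence relation $L_0(E)$ on $L_0(Y)$ are meager.
\end{remark}

\section{Trichotomies for topological similarity}\label{s:sim}

Let $M$ be a countable structure, and let $G=\Aut(M)$ carry the topology of pointwise convergence. For finite $A\subseteq M$, let $G_A$ be the pointwise stabilizer of $A$, and let $\acl(A)$ be the union of the finite $G_A$-orbits. Unless we say otherwise, \emph{we assume that $\acl(A)$ is finite for every finite $A$}. Then $G_{\acl(A)}$ has finite index in $G_A$, so $\acl(\acl(A))=\acl(A)$.

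A \emph{partial automorphism} will mean the restriction of an element of $G$ to a finite set $A$ with $\acl(A)=A$. The inverse of such a map is again a partial automorphism. For an $n$-tuple $\bar p$ of partial automorphisms, $[\bar p]$ is the set of its extensions in $G^n$. These sets form a basis of $G^n$.

Let $F_n$ be the free group on $s_1,\ldots,s_n$, and call the $2n$ elements $s_i^{\pm1}$ \emph{letters}. For a reduced word $w$, we write $w(\bar g)$ for its value at a tuple $\bar g$, and $w(\bar p)$ for the corresponding composition of partial maps. The last letter acts first, and the empty word gives the identity of $M$. For $a\in M$, put
\[ I_a=\{\bar g\in G^n\colon \text{the orbit of $a$ under $\gen{\bar g}$ is infinite}\}. \]
This set is closed, because a finite orbit is witnessed by finitely many values of $\bar g$.

A topological group is \emph{precompact} if, for each neighborhood of the identity, finitely many of its left translates cover the group. If $\bar g$ lies in no $I_a$, then each $G_A\cap\gen{\bar g}$ has finite index in $\gen{\bar g}$, so $\gen{\bar g}$ is precompact.

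We will use Neumann's lemma \cite{N}: \emph{no group is a union of finitely many cosets of subgroups of infinite index.}

The first two lemmas are versions of the extension step in the proof of \cite[Lemma 4.2]{KM} and of \cite[Lemma 4.1]{KM}, respectively.

\begin{lemma}\label{ext}
Let $\bar p$ be an $n$-tuple of partial automorphisms, $a\in M$, and $w$ a reduced word such that $w(\bar p)(a)$ is undefined. Then $\{w(\bar g)(a)\colon \bar g\in[\bar p]\}$ is infinite.
\end{lemma}

\begin{proof}
We use induction on the length of $w$, for all $\bar p$ and $a$ at once. The word is non-empty, so write $w=vz$ with $z$ a letter. If $b=z(\bar p)(a)$ is defined, apply the inductive hypothesis to $v$, $\bar p$ and $b$.

Otherwise, $a$ lies outside the set $A=\dom z(\bar p)$, which equals $\acl(A)$. As $\bar g$ ranges over $[\bar p]$, the element $z(\bar g)$ ranges over a left coset of $G_A$, so $z(\bar g)(a)$ takes infinitely many values. This finishes the proof if $v$ is empty.

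If it is not, let $y\neq z^{-1}$ be the last letter of $v$, and let $A'=\acl(A\cup\{a\})$. Choose $\bar g\in[\bar p]$ so that $b=z(\bar g)(a)$ is outside the finite set $A'\cup\dom y(\bar p)$. Extend the coordinate of $\bar p$ that corresponds to $z$, to get $\bar q$ with $z(\bar q)=z(\bar g)|_{A'}$. The domain of $y(\bar q)$ is $A'$ if $y=z$, and $\dom y(\bar p)$ otherwise. So $v(\bar q)(b)$ is undefined. By the inductive hypothesis, $w(\bar h)(a)=v(\bar h)(b)$ takes infinitely many values for $\bar h\in[\bar q]\subseteq[\bar p]$.
\end{proof}

\begin{lemma}\label{word}
Let $\bar f$ be an $n$-tuple in a Polish group $H$ with $\gen{\bar f}$ non-discrete, and let $V$ be a neighborhood of the identity in $H$. Every non-empty reduced word $u$ is a final segment of a reduced word $w$ with $w(\bar f)\in V$.
\end{lemma}

\begin{proof}
If $n=1$, then $V\cap V^{-1}$ contains infinitely many powers of $f_1$, so we can take for $w$ a large power of $s_1$ of the appropriate sign.

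Let $n\geq 2$. Choose a non-empty reduced word $v$ with $v(\bar f)$ so close to the identity that, for each letter $t$, the word $w_t=u^{-1}t^{-1}vtu$ satisfies $w_t(\bar f)\in V$. This word is reduced as written unless $t$ is the first letter of $v$, the inverse of the last letter of $v$, or the inverse of the first letter of $u$. There are at least four letters, so some $w_t$ works.
\end{proof}

Both trichotomies come from the next lemma.

\begin{lemma}\label{key}
Let $\bar f$ and $V$ be as in Lemma \ref{word}, let $a\in M$, and let $U_1,\ldots,U_m\subseteq G^n$ be open sets, each meeting $I_a$. There are $w\in F_n$ and $\bar h_j\in U_j$ such that $w(\bar f)\in V$ and $w(\bar h_j)(a)\neq a$ for all $j\leq m$.
\end{lemma}

\begin{proof}
Choose $\bar g_j\in I_a$ and $\bar p_j$ with $\bar g_j\in[\bar p_j]\subseteq U_j$. Let $B$ be a finite set containing $a$ and the domains and ranges of all maps in all $\bar p_j$. For each $j$, the set $\{u\in F_n\colon u(\bar g_j)(a)\in B\}$ is a finite union of cosets of the subgroup $\{u\colon u(\bar g_j)(a)=a\}$, which has infinite index. By Neumann's lemma, some reduced word $u$ satisfies $u(\bar g_j)(a)\notin B$ for all $j$. Then $u$ is non-empty, and every $u(\bar p_j)(a)$ is undefined. Take $w$ from Lemma \ref{word}. Since $w$ ends in $u$, every $w(\bar p_j)(a)$ is undefined too, and Lemma \ref{ext} provides the $\bar h_j$.
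\end{proof}

\begin{theorem}[Kwiatkowska--Malicki]\label{tri}
If an $n$-tuple $\bar f$ in $G$ generates a group that is neither precompact nor discrete, then its topological similarity class is meager in $G^n$.
\end{theorem}

\begin{proof}
Let $(V_k)$ be a neighborhood basis at the identity of $G$. The sets
\[ K_{a,k}=\{\bar g\in G^n\colon w(\bar g)(a)=a \text{ for all $w$ with } w(\bar f)\in V_k\} \]
are closed, so their boundaries are nowhere dense. Let $\bar g$ be topologically similar to $\bar f$. Then $\gen{\bar g}$ is not precompact, so $\bar g\in I_a$ for some $a$. As $w(\bar f)\mapsto w(\bar g)$ is continuous, $\bar g\in K_{a,k}$ for some $k$. By Lemma \ref{key} with $m=1$, no neighborhood of $\bar g$ is contained in $K_{a,k}$. Thus the countably many boundaries cover the similarity class.
\end{proof}

To repeat this argument in $L_0(G)$, we need a test for precompactness there.

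\begin{lemma}\label{prec}
Let $G=\Aut(M)$ for an arbitrary countable structure $M$. If $\bar g\in L_0(G)^n$ and $\mu(\{x\colon \bar g(x)\in I_a\})=0$ for all $a\in M$, then $\gen{\bar g}$ is precompact.
\end{lemma}

\begin{proof}
Fix a basic neighborhood $V=\{h\colon \mu(\{x\colon h(x)\notin G_A\})<\epsilon\}$ of the identity in $L_0(G)$. For almost every $x$, the subgroup $H_x=\{w\in F_n\colon w(\bar g(x))\in G_A\}$ has finite index in $F_n$. Let $N_k$ be the intersection of all subgroups of $F_n$ of index at most $k$. There are finitely many of these, so $N_k$ has finite index. The measurable sets $\{x\colon N_k\subseteq H_x\}$ increase to a conull set, so one of them has measure greater than $1-\epsilon$. For this $k$ we have $w(\bar g)\in V$ for all $w\in N_k$. Hence finitely many translates of $V\cap\gen{\bar g}$ cover $\gen{\bar g}$.
\end{proof}

\begin{theorem}\label{triL0}
If an $n$-tuple $\bar f$ in $L_0(G)$ generates a group that is neither precompact nor discrete, then its topological similarity class is meager in $L_0(G)^n$.
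\end{theorem}

\begin{proof}
Let $(V_k)$ be a neighborhood basis at the identity of $L_0(G)$. For $a\in M$, $k\in\mathbb N$ and rational $\epsilon>0$, let $K_{a,k,\epsilon}$ consist of those $\bar g\in L_0(G^n)$ for which
\[ \mu(\{x\colon w(\bar g(x))(a)\neq a\})\leq\epsilon \quad\text{for all $w$ with } w(\bar f)\in V_k. \]
These sets are closed by Lemma \ref{basic}(1). It suffices to show that their boundaries cover the similarity class.

Let $\bar g$ be topologically similar to $\bar f$. By Lemma \ref{prec}, there are $a$ and a rational $\epsilon>0$ with $\mu(\{x\colon\bar g(x)\in I_a\})>\epsilon$. As $w(\bar f)\mapsto w(\bar g)$ is continuous, $\bar g\in K_{a,k,\epsilon}$ for some $k$.

Fix a compatible metric on $G^n$ and $\delta>0$. Cover $I_a$ by countably many open sets of diameter less than $\delta$, each meeting $I_a$. Finitely many of them satisfy
\[ \mu(\{x\colon \bar g(x)\in U_1\cup\cdots\cup U_m\})>\epsilon. \]
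Apply Lemma \ref{key} to these sets and $V_k$, to get $w$ and $\bar h_1,\ldots,\bar h_m$. Put $\bar h(x)=\bar h_j$ for the least $j$ with $\bar g(x)\in U_j$, and $\bar h(x)=\bar g(x)$ if there is no such $j$. Then $\bar h$ is everywhere within $\delta$ of $\bar g$, and $w$ witnesses that $\bar h\notin K_{a,k,\epsilon}$. As $\delta$ was arbitrary, $\bar g$ is on the boundary of $K_{a,k,\epsilon}$.
\end{proof}

We end with a by-product. The case $n=1$ is \cite[Proposition 4.19]{KM}, where the case of tuples is left open.

\begin{proposition}
Let $G=\Aut(M)$ for an arbitrary countable structure $M$. If the set $P$ of $n$-tuples generating a precompact group is comeager in $G^n$, then the corresponding set is comeager in $L_0(G)^n$.
\end{proposition}

\begin{proof}
The set $P$ contains the intersection of a decreasing sequence of dense open sets $U_k$. So $L_0(P)$ contains the intersection of the dense open sets $O_k$, $k\geq1$, defined as in the proof of Claim \ref{claim}. A precompact subgroup of $G$ has finite orbits, so Lemma \ref{prec} applies to every element of $L_0(P)$.
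\end{proof}

\end{document}
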